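# A short proof of the finiteness theorem for lattice polytopes of mixed degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balletti and Borger proved that, for $n\ge 4$, all but finitely many $n$-tuples of $n$-dimensional lattice polytopes of mixed degree one have a common lattice projection onto the unimodular simplex $\Delta_{n-1}$. We give a short proof that uses only textbook facts about mixed volumes and Ehrhart polynomials. A mixed Pick formula gives a linear relation among at most $n+1$ facet normals, and the conclusion follows by comparing three of its coefficients. The proof also shows that every polytope in an exceptional tuple has normalized volume at most $3^n$.

## 1. Introduction

Throughout, $P_1,P_2,\dots$ are $n$-dimensional polytopes in $\mathbb R^n$ with vertices in $\mathbb Z^n$, and $\Delta_k=\operatorname{conv}(0,e_1,\dots,e_k)$. A polytope is *hollow* if its interior contains no lattice point. Two tuples are *equivalent* if they differ by a permutation, a common map in $GL_n(\mathbb Z)$, and lattice translations of the individual members.

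The tuple $(P_1,\dots,P_n)$ has *mixed degree at most one* if the Minkowski sum of any $n-1$ of its members is hollow [Ni]. Soprunov asked for a description of these tuples [B+]. The main theorem of Balletti and Borger is the following.

**Theorem 1** ([BB, Theorem 1.5]). *Fix $n\ge4$, and let $(P_1,\dots,P_n)$ have mixed degree at most one. Then, up to equivalence, either the tuple belongs to a finite list depending only on $n$, or there is a lattice projection $\varphi\colon\mathbb R^n\to\mathbb R^{n-1}$ with $\varphi(P_i)=\Delta_{n-1}$ for all $i$.*

Here a *lattice projection* is an affine map with $\varphi(\mathbb Z^n)=\mathbb Z^{n-1}$. The theorem is false for $n=2,3$ [BB].

### The known proof

The only earlier proof I know of is the one in [BB]. It rests on three results:

- The theorem of Nill and Ziegler [NZ] that all but finitely many hollow lattice $n$-polytopes project onto a hollow lattice $(n-1)$-polytope. This in turn rests on theorems of Kannan–Lovász and of Pikhurko in the geometry of numbers.
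- The classification of tuples of mixed degree zero, due to Cattani, Cueto, Dickenstein, Di Rocco and Sturmfels [C+]; see also [Ni].
- The theorem of Lagarias and Ziegler [LZ] that there are finitely many lattice $n$-polytopes of bounded volume.

It then uses four lemmas on polytopes projecting onto $\Delta_{n-1}$ and on intersections of infinite prisms. It ends with a case analysis according to how many $(n-1)$-subtuples do not project. For $n=4$, a finite set of remaining tuples is examined by computer.

### What is new

The proof below uses none of these three results, none of the four lemmas, and no computer. It also gives a more explicit statement. Call a tuple of polytopes

- **prismatic** if some integer $(n-1)\times n$ matrix maps each member *onto* a translate of $\Delta_{n-1}$;
- **small** if some nonsingular integer $n\times n$ matrix maps each member *into* a translate of $3\Delta_n$.

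In both definitions the matrix is the same for all members.

**Theorem 2.** *Let $n\ge4$ and $m\ge n-1$. Suppose that the sum of any $n-1$ of the polytopes $P_1,\dots,P_m$ is hollow. Then $(P_1,\dots,P_m)$ is prismatic, or every pair $(P_i,P_j)$ is small.*

In particular, each member of a non-prismatic tuple of mixed degree one has normalized volume $n!\operatorname{vol}(P_i)\le 3^n$. The tuple $(2\Delta_n,\Delta_n,\dots,\Delta_n)$ shows that no bound below $2^n$ is possible. By comparison, the volume bound supplied by [NZ] is doubly exponential in $n$.

The main new step is Proposition 4, which replaces both the Nill–Ziegler theorem and the classification in mixed degree zero. Working with pairs then makes the four lemmas and the case analysis unnecessary.

Three ideas are borrowed. Passing to $(n-1)$-subtuples comes from [BB]. Identity (4) below is the genus-zero case of a known mixed Pick formula [Kh, ST]; we derive it by extracting coefficients as in [H+]. Using a positive relation among facet normals to find a projection onto a simplex is an idea from polyhedral adjunction theory [D+]; see also [Ba].

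## 2. A linear relation among facet normals

In this section and the next, fix $P_1,\dots,P_{n-1}$, with $n\ge2$. For a linear form $f$, put $h_i(f)=\max_{x\in P_i}f(x)$. For $t\in\mathbb R_{\ge0}^{n-1}$, put
$$K_t=t_1P_1+\dots+t_{n-1}P_{n-1}.$$
When all $t_i$ are positive, the set $F$ of outer facet normals of $K_t$ does not depend on $t$. We take these normals to be primitive integer linear forms. Let $V(t)$ be the volume of $K_t$. Let $V_f(t)$ be the $(n-1)$-volume of the facet with normal $f$, divided by the Euclidean length of $f$. This is its volume relative to the lattice $\ker f\cap\mathbb Z^n$.

Apart from Carathéodory's theorem, we use only the following classical facts.

**Mixed volumes** [Sc, §5.1]. The functions $V$ and $V_f$ are homogeneous polynomials in $t$, of degrees $n$ and $n-1$, with nonnegative coefficients. They satisfy
$$\sum_{f\in F}V_f(t)\,f=0,\qquad \frac{\partial V}{\partial t_i}=\sum_{f\in F}h_i(f)\,V_f. \tag{1}$$

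**Ehrhart polynomials.** By a theorem of Bernstein and McMullen [Gr, Theorem 19.4], there is a polynomial $E$ with $E(t)=|K_t\cap\mathbb Z^n|$ for all $t\in\mathbb Z_{\ge0}^{n-1}$. For such $t\ne0$, the function $s\mapsto E(st)$ is the Ehrhart polynomial of the $n$-dimensional polytope $K_t$. The formulas for its two leading coefficients [BR, Chapter 3 and Theorem 5.6] give
$$E=V+\tfrac12\sum_{f\in F}V_f+(\text{terms of degree at most } n-2). \tag{2}$$
Ehrhart–Macdonald reciprocity [BR, Theorem 4.1] says that $(-1)^nE(-t)$ is the number of interior lattice points of $K_t$.

**Lemma 3.** *Suppose that $P_1+\dots+P_{n-1}$ is hollow. Then there are $r\le n+1$ nonzero integer linear forms $f_1,\dots,f_r$, any $r-1$ of which are linearly independent, and real numbers $w_1\ge\dots\ge w_r>0$, such that*
$$\sum_{j=1}^r w_jf_j=0\qquad\text{and}\qquad \sum_{i=1}^{n-1}\sum_{j=1}^r w_jh_i(f_j)<\sum_{j=1}^r w_j. \tag{3}$$

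*Proof.* For nonzero $t\in\{0,1\}^{n-1}$, a lattice translate of $K_t$ lies in $P_1+\dots+P_{n-1}$. So $K_t$ is hollow, and $E(-t)=0$ by reciprocity. Since $E(0)=1$,
$$\sum_{t\in\{0,1\}^{n-1}}(-1)^{t_1+\dots+t_{n-1}}E(-t)=1.$$

Evaluate this sum one monomial of $E$ at a time. A monomial that omits some variable $t_i$ contributes nothing, because the terms with $t_i=0$ and $t_i=1$ cancel. As $\deg E=n$, the only other monomials are $\tau=t_1\cdots t_{n-1}$ and the $t_i\tau$. The monomial $\tau$ contributes its coefficient, and each $t_i\tau$ contributes minus its coefficient.

Let $c_f\ge0$ be the coefficient of $\tau$ in $V_f$. By (2), the coefficient of $\tau$ in $E$ is $\frac12\sum_f c_f$. The coefficient of $t_i\tau$ in $E$ is half the coefficient of $\tau$ in $\partial V/\partial t_i$, so by (1) it is $\frac12\sum_f c_fh_i(f)$. With $h=h_1+\dots+h_{n-1}$, we obtain
$$\sum_{f\in F}c_f\,(1-h(f))=2. \tag{4}$$

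Taking the coefficient of $\tau$ in the first identity of (1) gives $\sum_f c_ff=0$. Hence the vector $(0,2)\in(\mathbb R^n)^*\times\mathbb R$ lies in the cone spanned by the vectors $(f,1-h(f))$, $f\in F$. By Carathéodory's theorem, it is a positive combination of $r\le n+1$ linearly independent ones:
$$(0,2)=\sum_{j=1}^r w_j\,\bigl(f_j,\,1-h(f_j)\bigr),\qquad w_1\ge\dots\ge w_r>0.$$
This gives (3). Deleting the last coordinate lowers the rank of these $r$ vectors by at most one. So $\sum_j w_jf_j=0$ is the only linear relation among the $f_j$, up to scaling. All its coefficients are nonzero, so any $r-1$ of the $f_j$ are linearly independent. ∎

## 3. Hollow sums of $n-1$ polytopes

**Proposition 4.** *If $P_1+\dots+P_{n-1}$ is hollow, then $(P_1,\dots,P_{n-1})$ is prismatic or small.*

*Proof.* Take $f_j$ and $w_j$ from Lemma 3, and put $d_i=\sum_j w_jh_i(f_j)$. For a vertex $x$ of $P_i$, the numbers
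$$y_j=h_i(f_j)-f_j(x)$$
are nonnegative integers. By (3),
$$w_1y_1+\dots+w_ry_r=d_i\qquad\text{and}\qquad d_1+\dots+d_{n-1}<w_1+\dots+w_r.$$

Since $f_1$ is not constant on $P_i$, some vertex of $P_i$ has $y_1\ge1$. Hence $d_i\ge w_1$ for every $i$. It follows that $(n-1)w_1<rw_1$, so $r\in\{n,n+1\}$. Set $w_{n+1}=0$ if $r=n$. Bounding each $d_l$ with $l\ne i$ from below by $w_1$, we get
$$d_i<\sum_j w_j-(n-2)w_1\le w_{n-1}+w_n+w_{n+1}.$$
Therefore, for $k\le n$, every vertex of every $P_i$ satisfies
$$w_k\,(y_1+\dots+y_k)<w_{n-1}+w_n+w_{n+1}. \tag{5}$$
The map $x\mapsto(y_1,\dots,y_k)$ is the integer linear map $-(f_1,\dots,f_k)$ followed by a translation, and only the translation depends on $i$.

*Case 1: $w_n+w_{n+1}\le w_{n-1}$.* The right side of (5) is at most $2w_{n-1}$, so $y_1+\dots+y_{n-1}\le1$. Thus $(y_1,\dots,y_{n-1})$ sends each vertex of $P_i$ to a vertex of $\Delta_{n-1}$. The forms $f_1,\dots,f_{n-1}$ are linearly independent because $r\ge n$. So the image of $P_i$ has dimension $n-1$, and it must be all of $\Delta_{n-1}$. The tuple is prismatic.

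*Case 2: $w_n+w_{n+1}>w_{n-1}$.* Then $w_{n+1}>0$, so $r=n+1$ and $f_1,\dots,f_n$ are linearly independent. The right side of (5) is less than $2(w_n+w_{n+1})\le4w_n$, so $y_1+\dots+y_n\le3$. Thus $(y_1,\dots,y_n)$ maps $P_i$ into $3\Delta_n$. The tuple is small. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* Suppose that some pair, say $(P_1,P_2)$, is not small. Since $n-1\ge3$, for each $k\in\{3,\dots,m\}$ there is an $(n-1)$-subtuple containing $P_1$, $P_2$ and $P_k$. This subtuple is not small, so it is prismatic by Proposition 4. Let $\varphi_k$ be a matrix witnessing this, and put $\varphi=\varphi_3$. All these matrices have rank $n-1$.

Every row $g$ of $\varphi_k$ lies in the row space of $\varphi$. Otherwise, appending $g$ to $\varphi$ would give a nonsingular integer matrix mapping $P_1$ and $P_2$ into translates of
$$\Delta_{n-1}\times[0,1]\subset3\Delta_n,$$
and $(P_1,P_2)$ would be small.

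Hence $\varphi=T_k\varphi_k$ for an invertible real matrix $T_k$. As $\varphi_k(P_k)$ is a translate of $\varphi_k(P_1)$, applying $T_k$ shows that $\varphi(P_k)$ is a translate of $\varphi(P_1)$, and so of $\Delta_{n-1}$. This holds for every $k$, so the whole tuple is prismatic. ∎

*Proof of Theorem 1.* Apply Theorem 2 with $m=n$.

Suppose first that the tuple is prismatic, with matrix $\varphi$. The vertices of $\varphi(P_i)$ are images of lattice points. Their differences include $e_1,\dots,e_{n-1}$, so $\varphi(\mathbb Z^n)=\mathbb Z^{n-1}$. After translating each $P_i$ by a lattice vector, we have $\varphi(P_i)=\Delta_{n-1}$.

It remains to show that the tuples in which every pair is small form finitely many equivalence classes. Translate each $P_i$ so that $0$ is a vertex. For each $i$, there is then a nonsingular integer matrix $A_i$ such that $A_iP_1$ and $A_iP_i$ lie in $[-3,3]^n$ (take $A_1=A_2$). Let $B$ be a matrix whose columns are $n$ linearly independent vertices of $P_1$, and put $M_i=A_iB$.

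The matrix $M_i$ is nonsingular with integer entries in $[-3,3]$, and $A_iP_i$ is a lattice polytope in $[-3,3]^n$. So there are finitely many possibilities for each of them, and hence for
$$B^{-1}P_i=M_i^{-1}(A_iP_i).$$
There are also finitely many possibilities for the lattice $B^{-1}\mathbb Z^n$, because
$$\mathbb Z^n\subseteq B^{-1}\mathbb Z^n\subseteq M_1^{-1}\mathbb Z^n$$
and the group $M_1^{-1}\mathbb Z^n/\mathbb Z^n$ is finite.

Suppose that two tuples, with matrices $B$ and $B'$, give the same lattice $B^{-1}\mathbb Z^n$ and the same polytopes $B^{-1}P_i$. Then $B'B^{-1}$ lies in $GL_n(\mathbb Z)$ and maps the first tuple to the second. So there are finitely many equivalence classes. ∎

The last proof works unchanged for any fixed number $m\ge n-1$ of polytopes. This also gives the extension to longer tuples sketched in [BB, Remark 3.8].
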